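\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Iterated twisted Hilbert spaces]{An iterated twisted Hilbert space with an unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton proved that a twisted Hilbert space with an unconditional basis is isomorphic to a Hilbert space. We show that this fails for iterated twisted sums: there is a non-Hilbertian twisted Hilbert space of finite order with a $1$-unconditional basis. We also characterize, by a matrix inequality, the complemented subspaces of the twisted Hilbert spaces of each order, and we identify them with the complemented subspaces of the Rochberg spaces of analytic families passing through a Hilbert space.
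\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Banach spaces that can be assembled from finitely many Hilbert spaces by means of twisted sums. Following Cabello S\'anchez, Castillo and Corr\^ea \cite[Section 4]{ccc}, we call $Z$ a \emph{twisted Hilbert space of order $n$} if it has a chain of closed subspaces
\begin{equation}\label{chain}
0=Z_0\subset Z_1\subset\dots\subset Z_n=Z
\end{equation}
in which every $Z_k/Z_{k-1}$ is isomorphic to a Hilbert space. Order $2$ gives the usual twisted Hilbert spaces, whose first nontrivial examples are those of Enflo, Lindenstrauss and Pisier \cite{elp} and Kalton and Peck \cite{kp}. Higher orders appear when an analytic family of Banach spaces is differentiated several times at a Hilbert space \cite{roch,cck}. It is shown in \cite{ccc} that each order contains spaces which embed in no space of lower order.

Our main concern is whether twisting is compatible with unconditionality. In order $2$ it is not. Johnson, Lindenstrauss and Schechtman \cite{jls} proved that the Kalton--Peck space has no local unconditional structure (see also \cite{ck}), and Kalton \cite{kunc} proved that \emph{every} twisted Hilbert space with an unconditional basis is isomorphic to a Hilbert space. This leaves the question of whether the same holds in every finite order. We do not claim the question as ours: as far as we recall, these spaces are already mentioned in \cite{kunc} under the name of extra-Hilbert spaces. We know of no earlier answer, and Theorem \ref{main} gives a negative one:
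\begin{quote}
\emph{There is a twisted Hilbert space of finite order which has a $1$-unconditional basis and is not isomorphic to a Hilbert space.}
\end{quote}
The example is an $\ell_2$-sum of finite dimensional modular sequence spaces. The proof gives order $192$. We do not determine the least possible order.

Our second concern is to recognize these spaces without being given the chain \eqref{chain}. For $n=1$ there is the classical criterion of Lindenstrauss and Pe\l czy\'nski \cite{lp} for factorization through a Hilbert space. Theorem \ref{factor} provides such a criterion for every $n$, and thus an intrinsic description of the complemented subspaces of twisted Hilbert spaces of order $n$. One consequence is that, already in order $3$, these include non-Hilbertian spaces of the form $(\bigoplus_k\ell_{p_k}^{N_k})_2$.

The paper is arranged as follows. Section 2, \emph{Paths of Euclidean spaces}, sets up a finite dimensional model of the problem and two measures of complexity, width and length. Section 3, \emph{Three operations on paths}, shows how to compensate the motion of a path by adding a summand, how to reduce its width, and how to reduce its length. In Section 4, \emph{A swindle that stops}, we use these operations in turn. Each round creates new summands, but simpler ones, so the process ends, and the constants do not accumulate. Section 5, \emph{The example}, turns the resulting paths into Banach spaces. The last two sections are independent of the construction. In Section 6, \emph{Twisted Hilbert spaces inside Rochberg spaces}, we show that every twisted Hilbert space of order $n$ is complemented in an $n$-th Rochberg space. Section 7, \emph{An intrinsic description}, contains the factorization theorem.

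\subsection{Notation} Scalars may be real or complex, except in Section 6, where they are complex. Direct sums carry the $\ell_2$-norm. A Euclidean norm is one given by an inner product. The letter $c$ and the symbol $O(\cdot)$ involve absolute constants only, which may change from one statement to the next.

\section{Paths of Euclidean spaces}

\begin{definition}
A \emph{path} is a finite dimensional vector space $F$ with Euclidean norms $\|\cdot\|_t$ depending continuously on $t\in[0,1]$. It is \emph{constant} if the norm does not depend on $t$, and \emph{diagonal} if some basis is orthogonal for all the norms. Two paths are \emph{$C$-equivalent} if there is a linear bijection $U$ between them such that $C^{-1}\|x\|_t\le\|Ux\|_t\le C\|x\|_t$ for all $x$ and $t$.
\end{definition}

Subspaces, quotients, duals and finite sums of paths are paths, the norms being computed separately for each $t$. Subspaces never depend on $t$.

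\begin{definition}
We write $\wid F\le K$ if there is a Euclidean norm $|\cdot|$ with $|x|\le\|x\|_t\le K|x|$ for all $x$ and $t$. We write $\len F\le L$ if $[0,1]$ can be divided into at most $L$ closed intervals so that $\|\cdot\|_s\le6\|\cdot\|_t$ whenever $s$ and $t$ lie in the same interval.
\end{definition}

By compactness, every path has finite width and length. Neither increases on passing to a subspace, a quotient or the dual, or on adding a constant summand. The width of a sum is the largest width of the summands. The length of a sum may be much larger than those of the summands, so we will always keep track of the summands separately.

\begin{definition}
A path $F$ is \emph{$(n,C)$-flat} if it has subspaces $0=F_0\subset\dots\subset F_n=F$ with $\wid(F_k/F_{k-1})\le C$ for all $k$.
\end{definition}

The following properties are immediate.
\begin{itemize}
\item[(F1)] Sums and duals of $(n,C)$-flat paths are $(n,C)$-flat. A path which is $B$-equivalent to an $(n,C)$-flat path is $(m,B^2C)$-flat for all $m\ge n$.
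\item[(F2)] Let $S\subset F$. If $S\oplus G'$ is $(m,C)$-flat and $(F/S)\oplus G''$ is $(n,C)$-flat, then $F\oplus G'\oplus G''$ is $(m+n,C)$-flat.
\end{itemize}

In Section 5, diagonality will give an unconditional basis, flatness will give the chain \eqref{chain}, and a basis vector whose norm varies greatly will keep the space far from Hilbert. We therefore look for diagonal paths of arbitrarily large width which are $(n,C)$-flat with $n$ and $C$ fixed.

\section{Three operations on paths}

\subsection{Compensating a path} Every path is a summand of a flat one, with a constant that does not depend on the path.

\begin{lemma}\label{three}
If $\len F\le L$ and $\wid F\le K$, there is a path $G$ with $\len G\le2K^4L$ and $\wid G\le6K^2$ such that $F\oplus G$ is $(3,c)$-flat.
\end{lemma}

\begin{proof}
Fix a norm $|\cdot|$ and a partition $(t_j)$ of $[0,1]$ witnessing the hypotheses. Define positive operators $A_t$ on $(F,|\cdot|)$ by requiring that $|A_tx|=\|x\|_t$ for $t=t_j$, and that $A_t^2$ be affine in $t$ on each $[t_{j-1},t_j]$. Then $1\le A_t\le K$, and the norms $|A_t\cdot|$ form a path which is $6$-equivalent to $F$.

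On $F\oplus F\oplus F$, normed by $|\cdot|$, consider the operators
\begin{align*}
g_t(y,x,z)&=(y-KA_t^{-1}x,\ x+A_tz,\ z),\\
g_t^{-1}(y,x,z)&=(y+KA_t^{-1}x-Kz,\ x-A_tz,\ z),
\end{align*}
and let $Z$ be the path with norms $\|\xi\|_t=|g_t\xi|$. For the chain
$$0\subset\{(y,0,0)\}\subset\{(y,x,0)\}\subset Z$$
the successive quotient norms are $|y|$, $|x|$ and $|z|$. Thus $Z$ is $(3,1)$-flat.

Put $\imath v=(0,0,v)$ and $\phi(y,x,z)=K^{-1}y+z$. Then $\phi\imath$ is the identity of $F$ and $\|\imath v\|_t\le\sqrt2\,|A_tv|$. Moreover
$$A_t\phi(y,x,z)=K^{-1}A_t(y-KA_t^{-1}x)+(x+A_tz),$$
so $|A_t\phi\xi|\le\sqrt2\,\|\xi\|_t$. Hence, if $G$ is the subspace $\ker\phi$ of $Z$, the map $(v,\xi)\mapsto\imath v+\xi$ is a $c$-equivalence between $F\oplus G$ and $Z$.

It remains to estimate the width and length of $Z$. Since $\|g_t\|\le2K$ and $\|g_t^{-1}\|\le3K$, the width is at most $6K^2$. For operators $A,B\ge1$ one has
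$$\|A^{-1}-B^{-1}\|\le\|A-B\|\le\tfrac12\|A^2-B^2\|,$$
the second inequality because $A-B=\int_0^\infty e^{-rA}(A^2-B^2)e^{-rB}\,dr$. Divide each $[t_{j-1},t_j]$ into $\lceil K^4\rceil$ equal parts. If $s,t$ lie in the same part, then $\|A_s^2-A_t^2\|\le K^{-2}$. Therefore $\|g_s-g_t\|\le1/(2K)$ and $\|g_sg_t^{-1}\|\le5/2$. So $\len Z\le2K^4L$.
\end{proof}

\subsection{Reducing the width} The path $G$ just obtained is more complicated than $F$. We can do better by allowing a longer chain.

\begin{lemma}\label{narrow}
Let $j\ge0$, $\len F\le L$ and $\wid F\le K^{2^j}$. There is a finite sum $G$ of paths, each of length at most $2K^4L$ and width at most $6K^2$, such that $F\oplus G$ is $(3\cdot2^j,c)$-flat.
\end{lemma}

\begin{proof}
The case $j=0$ is Lemma \ref{three}. Let $j\ge1$ and $M=K^{2^{j-1}}$, and suppose $|x|\le\|x\|_t\le M^2|x|$. Let $H$ be the same vector space with the constant norm $M|\cdot|$, and let $\Delta=\{(x,x)\}\subset F\oplus H$. Then
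$$(1+M^2)|x|^2\le\|(x,x)\|_t^2\le M^2(1+M^2)|x|^2.$$
Identify $(F\oplus H)/\Delta$ with $F$ through $(x,y)\mapsto x-y$. If the norm of $F$ were $a|\cdot|$, the square of the quotient norm would be $(a^{-2}+M^{-2})^{-1}|\cdot|^2$. Comparing with $a=1$ and $a=M^2$, we see that it lies between $(1+M^{-2})^{-1}|\cdot|^2$ and $M^2(1+M^{-2})^{-1}|\cdot|^2$.

Thus both $\Delta$ and $(F\oplus H)/\Delta$ have width at most $M$ and length at most $L$. Let $G'$ and $G''$ be given for them by the induction hypothesis. By (F2), $G=H\oplus G'\oplus G''$ works.
\end{proof}

\subsection{Reducing the length} We now cut a path into stretches and give each stretch its own summand. While the original path runs through one stretch, the quotient sees only the other summands, and those are at rest.

\begin{lemma}\label{cut}
Let $\len G\le NM$, where $N,M$ are positive integers, and let $\wid G\le K$. Put $r=\lceil\log_2(K\sqrt N)\rceil$. There are a path $E=G^1\oplus\dots\oplus G^N$ and a subspace $\Delta\subset E$ such that:
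\begin{itemize}
\item[(a)] $\wid E\le K^2\sqrt N$ and $\len G^i\le M+2r$ for all $i$;
\item[(b)] if $M=1$, then $E$ is $6$-equivalent to a diagonal path;
\item[(c)] $\Delta$ is $2$-equivalent to $G$;
\item[(d)] $\len(E/\Delta)\le N(2r+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a partition into exactly $NM$ nondegenerate intervals witnessing the length of $G$. Group them, $M$ at a time, into consecutive intervals $I_1,\dots,I_N$. Let $\pi_it$ be the point of $I_i$ nearest to $t$. Choose $\eta>0$, smaller than half the size of every $I_i$, such that $\|\cdot\|_s\le\sqrt2\,\|\cdot\|_t$ whenever $|s-t|\le\eta$. Set
$$\e=\frac1{K\sqrt N},\qquad\omega_i(t)=\e^{\min\{1,\,\dist(t,I_i)/\eta\}}.$$
Let $G^i$ be the vector space $G$ with the norms $\omega_i(t)\|\cdot\|_{\pi_it}$. Put $Jx=(x,\dots,x)$ and $\Delta=J(G)$.

(a) The width is at most $K/\e$. On each side of $I_i$, the norm of $G^i$ is a fixed norm times a monotone function with values in $[\e,1]$. So $r$ intervals suffice on each side.

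(b) If $M=1$, then $G^i$ is $6$-equivalent to $\omega_i(t)$ times a fixed Euclidean norm, and such a path is diagonal.

(c) Let $t\in I_k$ and consider $\|Jx\|_t^2=\sum_i\omega_i(t)^2\|x\|_{\pi_it}^2$. The $k$-th term is $\|x\|_t^2$. At most one other index has $\dist(t,I_i)<\eta$, and it contributes at most $2\|x\|_t^2$. Each remaining term is at most $\e^2K^2\|x\|_t^2=\|x\|_t^2/N$. Hence $\|x\|_t\le\|Jx\|_t\le2\|x\|_t$.

(d) Fix $k$ and, for $x=(x_i)\in E$, put $Rx=x-Jx_k$. This is a representative of $x+\Delta$ which depends only on the class. For $t\in I_k$ we have $\|Rx\|_t\le3\|x\|_t$ by (c), and so
\begin{equation}\label{rep}
\|x+\Delta\|_t\le\|Rx\|_t\le3\|x+\Delta\|_t.
\end{equation}
In the expression
$$\|Rx\|_t^2=\sum_{i\ne k}\omega_i(t)^2\|x_i-x_k\|_{\pi_it}^2$$
the points $\pi_it$ do not depend on $t\in I_k$. The weights are constant on $I_k$ as well, except for $\omega_{k-1}$ near the left end and $\omega_{k+1}$ near the right end, which move monotonically between $\e$ and $1$. Thus $I_k$ can be divided into $2r+1$ intervals on each of which $\|Rx\|_s\le2\|Rx\|_t$. By \eqref{rep}, the quotient norm varies by a factor of at most $6$ on each of them.
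\end{proof}

\section{A swindle that stops}

For $\Lambda\ge1$, let $\mathcal P(\Lambda)$ be the class of finite sums of paths, each having length at most $\Lambda$ and width at most $\Lambda^{1/4}$. It is stable under sums and duals, and every path belongs to some $\mathcal P(\Lambda)$.

\begin{proposition}\label{round}
There is an absolute constant $\Lambda_0\ge2$ with the following property. Let $\Lambda\ge\Lambda_0$ and $G\in\mathcal P(\Lambda)$. For each of the conditions below there are a diagonal path $D$, a subspace $S\subset D$ and a path $G'\in\mathcal P(\Lambda/2)$ satisfying it:
\begin{itemize}
\item[(i)] $S$ is $c$-equivalent to $G$ and $(D/S)\oplus G'$ is $(96,c)$-flat;
\item[(ii)] $D/S$ is $c$-equivalent to $G$ and $S\oplus G'$ is $(96,c)$-flat.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The conclusion is stable under sums, so we may assume that $\len G\le\Lambda$ and $\wid G\le\Lambda^{1/4}$. Apply Lemma \ref{cut} with $N=M=\lceil\Lambda^{1/2}\rceil$ and $K=\Lambda^{1/4}$. We obtain $\Delta\subset E=\bigoplus_iG^i$ with
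$$\wid E=O(\Lambda^{3/4}),\qquad\len G^i=O(\Lambda^{1/2}).$$
Apply the lemma again to each $G^i$, now with $M=1$, $N=O(\Lambda^{1/2})$ and $K=O(\Lambda^{3/4})$. We obtain paths $D^i$, which are $6$-equivalent to diagonal paths, and subspaces $\Delta^i\subset D^i$, which are $2$-equivalent to $G^i$. Each of the paths $E/\Delta$ and $D^i/\Delta^i$ has
$$\text{length }O(\Lambda^{1/2}\log\Lambda)\qquad\text{and}\qquad\text{width }O(\Lambda^{7/4}).$$
To each of them we apply Lemma \ref{narrow} with $j=4$ and $K=O(\Lambda^{7/64})$. It becomes $(48,c)$-flat after adding finitely many paths of
$$\text{length }O(\Lambda^{15/16}\log\Lambda)\qquad\text{and}\qquad\text{width }O(\Lambda^{7/32}).$$
Let $G'$ be the sum of all the added paths. Since $15/16<1$ and $7/32<1/4$, we have $G'\in\mathcal P(\Lambda/2)$ if $\Lambda_0$ is large enough.

Put $D=\bigoplus_iD^i$ and $T=\bigoplus_i\Delta^i$, and let $S\subset T$ be the image of $\Delta$ under the $2$-equivalence $E\to T$. Then $S$ is $4$-equivalent to $G$. The subspace $T/S$ of $D/S$ is $2$-equivalent to $E/\Delta$, and the corresponding quotient is $\bigoplus_iD^i/\Delta^i$. By (F1) and (F2), $(D/S)\oplus G'$ is $(96,c)$-flat. Finally, replace the norms of $D$ by $6$-equivalent diagonal ones.

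(ii) Apply (i) to $G^*$ and take duals. The dual of a diagonal path is diagonal, $D^*/S^\perp=S^*$ and $S^\perp=(D/S)^*$.
\end{proof}

The next argument is a finite version of the Eilenberg swindle, known in Banach space theory as Pe\l czy\'nski's decomposition method. We alternate (i) and (ii), so that each new summand cancels what the previous one left over, either in the subspace or in the quotient.

\begin{theorem}\label{paths}
For every diagonal path $D_0$ there is a diagonal path $D$ such that $D_0\oplus D$ is $(192,c)$-flat.
\end{theorem}

\begin{proof}
Put $S_0=D_0$. By Lemma \ref{three} there is $G_1$ such that $S_0\oplus G_1$ is $(3,c)$-flat. Choose $s\ge1$ with $G_1\in\mathcal P(2^{s-1}\Lambda_0)$. For $i=1,\dots,s-1$ apply Proposition \ref{round} to $G_i$, using (i) if $i$ is odd and (ii) if $i$ is even. This gives a diagonal path $D_i$, a subspace $S_i$ and a path $G_{i+1}\in\mathcal P(2^{s-1-i}\Lambda_0)$.

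The last path $G_s$ has width at most $\Lambda_0^{1/4}$. So it is $c$-equivalent to a constant, hence diagonal, path $D_s$. Put $S_s=D_s$ if $s$ is odd and $S_s=0$ if $s$ is even. Writing $Q_i=D_i/S_i$, we have for $0\le i<s$:
\begin{itemize}
\item if $i$ is even, then $S_i\oplus G_{i+1}$ is $(96,c)$-flat and $S_{i+1}$ is $c$-equivalent to $G_{i+1}$;
\item if $i$ is odd, then $Q_i\oplus G_{i+1}$ is $(96,c)$-flat and $Q_{i+1}$ is $c$-equivalent to $G_{i+1}$.
\end{itemize}
The constant is the same for all $i$. Hence every bracket in
\begin{align*}
S_0\oplus\dots\oplus S_s&=(S_0\oplus S_1)\oplus(S_2\oplus S_3)\oplus\cdots,\\
Q_0\oplus\dots\oplus Q_s&=(Q_1\oplus Q_2)\oplus(Q_3\oplus Q_4)\oplus\cdots
\end{align*}
is $(96,c^3)$-flat. The terms left out of the brackets are zero: they are $Q_0$ and either $S_s$ (if $s$ is even) or $Q_s$ (if $s$ is odd). By (F1) both sums are $(96,c^3)$-flat. The first is a subspace of $D_0\oplus\dots\oplus D_s$ and the second is the corresponding quotient, so $D=D_1\oplus\dots\oplus D_s$ works.
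\end{proof}

\section{The example}

To obtain a Banach space we let $t$ be a slowly varying function of the logarithm of the size of a coordinate. This device comes from Kalton and Peck \cite{kp}; its formulation through Orlicz functions is in the spirit of \cite{ack}.

\begin{lemma}\label{transfer}
Let $D$ be an $(n,C)$-flat diagonal path. Suppose that one vector $e$ of its common orthogonal basis satisfies $\|e\|_0=1$ and $\|e\|_1=K$. Then there is a finite dimensional Banach space $E$ with a $1$-unconditional basis and subspaces $0=E_0\subset\dots\subset E_n=E$ such that each $E_k/E_{k-1}$ is $8C$-isomorphic to a Hilbert space, while the Banach--Mazur distance from $E$ to Hilbert space is at least $K$.
\end{lemma}

\begin{proof}
In the orthogonal basis we have $\|v\|_t^2=\sum_ih_i(t)|v_i|^2$, with $h_i$ positive and continuous. Passing to a $2$-equivalent path with the same norms at $0$ and $1$, we may assume that the $h_i$ are smooth on $\mathbb R$ and constant on $(-\infty,0]$ and on $[1,\infty)$. There are then a chain $(D_k)$ and Euclidean norms $|\cdot|_k$ on $D_k/D_{k-1}$ with
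$$|\bar v|_k\le\|\bar v\|_t\le4C|\bar v|_k\qquad(v\in D_k,\ t\in\mathbb R),$$
where $\bar v=v+D_{k-1}$. For a large number $R$ put
$$\tau(a)=\frac1R\log\frac1a,\qquad M_i(a)=a^2h_i(\tau(a)),\qquad M(v)=\sum_iM_i(|v_i|),$$
with $M_i(0)=0$. We have $M_i''=(2h_i-3h_i'/R+h_i''/R^2)\circ\tau$, so the $M_i$ are convex Orlicz functions if $R$ is large. As $\tau(\rho a)=\tau(\rho)+\tau(a)$, for all $\rho>0$ and $u\in D$ one has
$$\Big|\rho^{-2}M(\rho u)-\|u\|_{\tau(\rho)}^2\Big|\le\frac1R\sum_i\|h_i'\|_\infty|u_i|^2\big|\log|u_i|\big|.$$
The set $U=\{u:1\le\|u\|_t\le4C\text{ for some }t\}$ is compact and does not contain $0$. We can therefore fix $R$ so large that also
\begin{equation}\label{modular}
\tfrac12\|\rho u\|_{\tau(\rho)}^2\le M(\rho u)\le2\|\rho u\|_{\tau(\rho)}^2\qquad(\rho>0,\ u\in U).
\end{equation}

Choose $N$ with $\tau(1/(K\sqrt N))\ge1$. Let $E$ be the space of $N$-tuples $(v^1,\dots,v^N)$ of vectors of $D$, with unit ball $\{\sum_jM(v^j)\le1\}$. Its coordinate basis is $1$-unconditional. Let $E_k$ consist of the tuples with entries in $D_k$, and consider
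$$q:E_k\longrightarrow\ell_2^N\big(D_k/D_{k-1},|\cdot|_k\big),\qquad q(v^j)=(\bar v^j),$$
whose kernel is $E_{k-1}$.

Every nonzero $v\in D_k$ can be written as $\rho u$ with $u\in U$, so \eqref{modular} gives $M(v)\ge\frac12|\bar v|_k^2$. Thus $\|q\|\le\sqrt2$. Conversely, given a class $\bar v\ne0$, put $\rho=|\bar v|_k$ and let $u$ be the representative of $\bar v/\rho$ of least $\|\cdot\|_{\tau(\rho)}$-norm. Then $u\in U$ and $M(\rho u)\le2(4C)^2|\bar v|_k^2$. Hence the image under $q$ of the unit ball contains the ball of radius $1/(4\sqrt2\,C)$. This proves the assertion about $E_k/E_{k-1}$.

Finally, let $f_j\in E$ have $e$ in the $j$-th place and zeros elsewhere. Since $M(e)=1$ and $M(e/(K\sqrt N))=1/N$, we have $\|f_j\|=1$ and $\|\sum_{j\le N}\pm f_j\|=K\sqrt N$ for all signs. By the parallelogram law, $E$ is at distance at least $K$ from Hilbert space.
\end{proof}

\begin{theorem}\label{main}
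There is a twisted Hilbert space of order $192$ which has a $1$-unconditional basis and is not isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
For $K=1,2,\dots$ apply Theorem \ref{paths} to the one dimensional path with $\|e\|_t=K^t$, and then apply Lemma \ref{transfer}. This gives spaces $E^K$ with chains $(E^K_k)_{k\le192}$. Put $X=\bigoplus_KE^K$ and $X_k=\bigoplus_KE_k^K$. The space $X$ has a $1$-unconditional basis, and it is not Hilbertian because it contains every $E^K$ isometrically. Each quotient $X_k/X_{k-1}=\bigoplus_KE^K_k/E^K_{k-1}$ is $c$-isomorphic to a Hilbert space.
\end{proof}

By Kalton's theorem, the least order of such a space is at least $3$. We do not know whether it equals $3$; compare Corollary \ref{order3}.

\section{Twisted Hilbert spaces inside Rochberg spaces}

We use the terminology of \cite{ccc}. A Banach space $\F$ of analytic functions from the disc $\D$ to a Banach space $\Sigma$ is \emph{admissible} when two conditions hold. First, point evaluations are bounded. Second, for every conformal automorphism $\varphi$ of $\D$ and every analytic $f:\D\to\Sigma$, one has $f\in\F$ exactly when $\varphi f\in\F$, with equal norms. The $r$-th \emph{Rochberg space} at the origin, $\F_0^{(r)}$, consists of the lists of the first $r$ Taylor coefficients of the functions of $\F$, so it is isometric to $\F/z^r\F$.

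If $\F_0^{(1)}$ is Hilbertian, then $\F_0^{(n)}$ is a twisted Hilbert space of order $n$, by the exact sequences of \cite{cck}. For twisted sums given by centralizers there is a converse, due to Kalton \cite{kdiff}. A general converse holds if one allows a complement. The proof is an analytic form of the Rees module of a filtration.

\begin{proposition}\label{rees}
Let $Z$ be a complex twisted Hilbert space of order $n$. There is an admissible space $\F$ on $\D$ such that $\F_0^{(1)}$ is Hilbertian and $Z$ is isomorphic to a complemented subspace of $\F_0^{(n)}$. If $n=2$, the complement is Hilbertian.
\end{proposition}

\begin{proof}
Extend \eqref{chain} by $Z_j=0$ for $j<0$ and $Z_j=Z$ for $j>n$. By the Hahn--Banach theorem there are contractions $p_k:Z\to\ell_\infty(\Gamma_k)$, $1\le k\le n$, which vanish on $Z_{k-1}$ and are injective on $Z_k/Z_{k-1}$. Then $Z_j=\bigcap_{k>j}\ker p_k$ for $0\le j<n$. For $g=\sum_mg_mz^m$ in $H^\infty(\D,Z)$ put
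$$\tilde g(z)=\big(z^{1-k}p_kg(z)\big)_{k\le n}\in\Sigma=\bigoplus_k\ell_\infty(\Gamma_k).$$
The map $g\mapsto\tilde g$ is injective, and $\tilde g$ is analytic at $0$ if and only if $g$ lies in the closed subspace $\G=\{g:g_m\in Z_{m+1}\text{ for all }m\}$. Let $\F=\{\tilde g:g\in\G\}$, with norm $\|\tilde g\|=\|g\|_\infty$.

Evaluations are bounded by the Schwarz lemma, and multiplication by an automorphism $\varphi$ is an isometry of $\F$ into itself. Suppose that $f$ is analytic and $\varphi f=\tilde g$. Every $p_kg$ vanishes at the zero of $\varphi$, hence so does $g$. Thus $g=\varphi h$ with $h\in H^\infty(\D,Z)$. Since $\tilde h=f$ is analytic, $f\in\F$. So $\F$ is admissible.

As $z^r\G=\{g:g_m\in Z_{m+1-r}\text{ for all }m\}$, Taylor coefficients give
$$\F_0^{(r)}\simeq\G/z^r\G\simeq\bigoplus_{j=1}^{n+r-1}Z_j/Z_{j-r}.$$
For $r=1$ this space is Hilbertian. For $r=n$ the summand $j=n$ is $Z$, and if $n=2$ the others are $Z_1$ and $Z/Z_1$.
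\end{proof}

\section{An intrinsic description}

A finite family $x=(x_j)$ in a normed space is given the norm $(\sum_j\|x_j\|^2)^{1/2}$, and scalar matrices act on families in the usual way. A matrix is a \emph{contraction} if it has norm at most $1$ on $\ell_2$. It is a \emph{regular contraction} if the matrix of the moduli of its entries is a contraction. In that case neither it nor its transpose increases the norm of a family in any normed space. For a bilinear form $\beta$ and two families we write $\beta(x,y)=\sum_j\beta(x_j,y_j)$.

\begin{definition}
An \emph{$n$-word} is a list $(T_1,D_1,T_2,\dots,D_{n-1},T_n)$ of finite matrices of matching sizes such that each $T_k$ is a contraction and each $D_iT_{i+1}\cdots T_jD_j$, $1\le i\le j<n$, is a regular contraction. Let $P$ be the product of the whole list. Put $L_0=I$, $R_n=I$ and, for $0<k<n$,
$$L_k=T_1D_1\cdots T_kD_k,\qquad R_k=D_kT_{k+1}\cdots D_{n-1}T_n.$$
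Set $\|x\|_R^2=\sum_{k=1}^n\|R_kx\|^2$ and $\|y\|_L^2=\sum_{k=0}^{n-1}\|L_k^ty\|^2$. Given a bilinear form $\beta$ on a product $E\times G$ of normed spaces, $\gamma_n(\beta)$ is the least $C$ such that
\begin{equation}\label{ineq}
|\beta(Px,y)|\le C\|x\|_R\|y\|_L
\end{equation}
for all $n$-words and all families $x$ in $E$ and $y$ in $G$.
\end{definition}

The word consisting of identities shows that $\|\beta\|\le n\gamma_n(\beta)$.

\begin{theorem}\label{factor}
One has $\gamma_n(\beta)<\infty$ if and only if there are a twisted Hilbert space $Z$ of order $n$ and bounded operators $A:E\to Z$ and $B:G\to Z^*$ such that $\beta(x,y)=\langle Ax,By\rangle$.
\end{theorem}

\begin{proof}
For $n=1$ this is the criterion of \cite{lp}, which gives $\|A\|\|B\|\le\gamma_1(\beta)$ with $Z$ a Hilbert space; see \cite[Theorem 2.4]{pisier}. We prove both implications by induction. Primes refer to the $(n-1)$-word $(T_1,D_1,\dots,T_{n-1})$.

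For the ``if'' part it suffices to treat the duality of $Z\times Z^*$. Let $\|x\|_R,\|y\|_L\le1$. As $Z/Z_{n-1}$ is Hilbertian, there is a family $u$ in $Z$ such that $T_nx-u$ has its entries in $Z_{n-1}$ and $\|u\|\le C$, where $C$ depends only on $Z$. Put $x'=D_{n-1}(T_nx-u)$. The matrices $R_k'D_{n-1}$ are regular contractions, so
$$\|R_k'x'\|=\|R_kx-R'_kD_{n-1}u\|\le1+C\qquad(1\le k<n).$$
Now $\langle Px,y\rangle=\langle P'x',y\rangle+\langle u,L_{n-1}^ty\rangle$. The first term is bounded by the induction hypothesis for $Z_{n-1}$, and the second by $C$.

For the converse, let $\mathcal H_n$ be the class of spaces with a chain \eqref{chain} whose quotients are isometrically Hilbert. We show that if $\gamma_n(\beta)\le1$, then $\beta$ factors through some $Z\in\mathcal H_n$ with $\|A\|\|B\|\le c_n$, a constant depending only on $n$. Since $\mathcal H_n$ is stable under ultraproducts, we may assume that $E$ is finite dimensional.

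\emph{Step 1: the Hilbertian quotient.} We adapt the Hahn--Banach argument used for $n=1$. Consider triples $\rho$ formed by an $n$-word with $T_n=I$, a family $v$ in $E$ and a family $y$ in $G$. Put
$$g(\rho)=2\operatorname{Re}\beta(Pv,y)-\sum_{k<n}\|R_kv\|^2-\|y\|_L^2.$$
For a family $x$ in $E$, let $f_x(\xi)=\sum_j|\xi(x_j)|^2$, $\xi\in E^*$. If $f_v\le f_x$, then $v=Tx$ for some contraction $T$, and \eqref{ineq} with $T_n=T$ gives $g(\rho)\le\|x\|^2$.

Both $g(\rho)$ and $f_v$ are additive under direct sums of triples, and both are multiplied by $a$ when $v$ and $y$ are multiplied by $\sqrt a$. Therefore
$$p(f)=\inf\{\|x\|^2-g(\rho):f+f_v\le f_x\}$$
is a finite sublinear functional on the real span of the functions $f_x$. Take a linear functional $\lambda\le p$. Then $0\le\lambda(f_x)\le\|x\|^2$ and $g(\rho)\le\lambda(f_v)$. On single vectors, $\lambda(f_x)^{1/2}$ is a Hilbertian seminorm. Enlarging it slightly, we obtain a Euclidean norm $|\cdot|\le2\|\cdot\|$ on $E$ such that
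\begin{equation}\label{pietsch}
g(\rho)\le\sum_j|v_j|^2\qquad\text{for all }\rho.
\end{equation}

\emph{Step 2: lowering the order.} Let $S$ be the unit sphere of $|\cdot|$, and let $X$ be the space of finitely supported scalar functions $\alpha$ on $S$. Put $Q\alpha=\sum_s\alpha(s)s\in E$, and give $X$ the norm $\|\alpha\|_1+\|Q\alpha\|$. We regard $u\in X\otimes G$ as a function from $S$ to $G$ and define
\begin{gather*}
b(u)=\sum_s\beta(s,u(s)),\qquad\|u\|_1=\sum_s\|u(s)\|,\\
\nu(u)=\inf\Big\{\tfrac12\big(\|\alpha\|_{R'}^2+\|y\|_{L'}^2\big):u=\sum_i(P'\alpha)_i\otimes y_i\Big\}.
\end{gather*}
The infimum runs over $(n-1)$-words and families $\alpha$ in $X$ and $y$ in $G$. Direct sums show that $\nu$ is a seminorm. We claim that
\begin{equation}\label{split}
|b(u)|\le2\nu(u)+\|u\|_1.
\end{equation}

Fix a representation of $u$, and view $\alpha$ as a matrix whose columns are indexed by the union of the supports of its members. For $1\le k<n$, let $r_{ki}$ be the $\ell_1$-norm of the $i$-th row of $R_k'\alpha$. Put
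$$m_s=\|u(s)\|+\sum_{k,i}r_{ki}|(R_k'\alpha)_{is}|.$$
Then $m_s>0$ and $\sum_sm_s\le\|u\|_1+\|\alpha\|_{R'}^2$. Set
$$D_{n-1}=\alpha\operatorname{diag}(m_s^{-1/2}),\qquad v_s=m_s^{1/2}s.$$
The entries $a_{is}$ of $R_k'D_{n-1}$ satisfy $\sum_s|a_{is}|m_s^{1/2}=r_{ki}$ and $\sum_ir_{ki}|a_{is}|\le m_s^{1/2}$. By Schur's test, $R_k'D_{n-1}$ is a regular contraction. So we obtain an $n$-word by appending $D_{n-1}$ and $T_n=I$. For this word,
$$\beta(Pv,y)=b(u),\qquad R_kv=Q(R_k'\alpha)\quad(k<n),$$
and $\|L_{n-1}^ty\|^2=\sum_s\|u(s)\|^2/m_s\le\|u\|_1$. Now \eqref{pietsch} gives
$$2\operatorname{Re}b(u)\le2\|\alpha\|_{R'}^2+\|y\|_{L'}^2+2\|u\|_1,$$
and \eqref{split} follows. By the Hahn--Banach theorem, $b=b'+\sigma$ with $|b'|\le2\nu$ and $|\sigma|\le\|\cdot\|_1$. As bilinear forms on $X\times G$, these satisfy
$$\beta(Q\alpha,y)=b'(\alpha,y)+\sigma(\alpha,y),\qquad\gamma_{n-1}(b')\le2,\qquad|\sigma(\alpha,y)|\le\|\alpha\|_1\|y\|.$$

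\emph{Step 3: a pushout.} By induction, $b'(\alpha,y)=\langle A'\alpha,B'y\rangle$ for some $Y\in\mathcal H_{n-1}$ and operators $A':X\to Y$ and $B':G\to Y^*$ with $\|A'\|\le1$ and $\|B'\|\le2c_{n-1}$. On $Z=Y\times E$ put
$$\|(w,x)\|=\inf_{\alpha\in X}\big\{\|w+A'\alpha\|+2\|x-Q\alpha\|+\|\alpha\|_1\big\}.$$
This restricts to the given norm on $Y$ and induces $|\cdot|$ on $Z/Y=E$. So it is a norm, and $Z\in\mathcal H_n$. Define $Ax=(0,x)$ and
\begin{align*}
\langle(w,x),By\rangle&=\langle w,B'y\rangle+\beta(x,y)\\
&=\langle w+A'\alpha,B'y\rangle+\beta(x-Q\alpha,y)+\sigma(\alpha,y).
\end{align*}
The second equality holds for every $\alpha$, so $\|B\|\le\max(2c_{n-1},n)$. Also $\|A\|\le2$ and $\langle Ax,By\rangle=\beta(x,y)$.
\end{proof}

\begin{corollary}\label{compl}
For a Banach space $E$ the following are equivalent:
\begin{itemize}
\item[(a)] the duality of $E\times E^*$ satisfies \eqref{ineq} for some $C$;
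\item[(b)] $E$ is isomorphic to a complemented subspace of a twisted Hilbert space of order $n$;
\item[(c)] (for complex scalars) $E$ is isomorphic to a complemented subspace of $\F_0^{(n)}$, for some admissible $\F$ with $\F_0^{(1)}$ Hilbertian.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (a). In Theorem \ref{factor}, $B^*A$ is then the canonical map $E\to E^{**}$. Thus $A$ embeds $E$ in the reflexive space $Z$, so $E$ is reflexive and $B^*$ is a left inverse of $A$. This gives (b). The converse also follows from Theorem \ref{factor}, and (b) is equivalent to (c) by Section 6.
\end{proof}

We end with an application of the criterion. The Kadets distance between two Banach spaces is the infimum of the Hausdorff distances between their unit balls, over all linear isometric embeddings into a common space. It is uniformly continuous along complex interpolation scales \cite{ko}; in particular, the Kadets distance between $\ell_p^N$ and $\ell_2^N$ tends to $0$ as $p\to2$, uniformly in $N$.

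\begin{corollary}\label{order3}
Some twisted Hilbert space of order $3$ has a non-Hilbertian complemented subspace isomorphic to a space $\bigoplus_k\ell_{p_k}^{N_k}$.
\end{corollary}

\begin{proof}
Suppose that $E$ is $K$-isomorphic to a Hilbert space and lies at Kadets distance less than $K^{-2}$ from a Hilbert space $H$. We show that its duality has $\gamma_3\le5$. Place $E$ and $H$ in a space $W$ witnessing the distance, and take a $3$-word and families with $\|x\|_R,\|y\|_L\le1$. The families $\xi=T_3x$ and $\eta=T_1^ty$ have norm at most $K$, and $\|D_2\xi\|,\|D_1^t\eta\|\le1$.

Choose a family $\xi'$ in $H$ with $\|\xi-\xi'\|\le1/K$. Extend the members of $\eta$ to $W$ with the same norms, and let $\eta'$ be their restrictions to $H$. Then $\|D_2\xi'\|\le2$. Also $\|D_1^t\eta'\|\le2$, because $\|f|_H\|\le\|f|_E\|+K^{-2}\|f\|$ for $f\in W^*$. As $D_1T_2D_2$ is a regular contraction,
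$$|\langle Px,y\rangle|=|\langle D_1T_2D_2\xi,\eta\rangle|\le1+|\langle T_2D_2\xi',D_1^t\eta'\rangle|\le5.$$

Now choose $p_k\ne2$ so that $\ell_{p_k}^N$ is at Kadets distance less than $(2k)^{-2}$ from $\ell_2^N$ for all $N$. Then choose $N_k$ with $k\le N_k^{|1/p_k-1/2|}\le2k$. The estimate $\gamma_3\le5$ holds for every $\ell_{p_k}^{N_k}$, and it passes to their $\ell_2$-sum by the Cauchy--Schwarz inequality. That sum is not Hilbertian, and Corollary \ref{compl} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ack} G. Androulakis, C. D. Cazacu and N. J. Kalton, \emph{Twisted sums, Fenchel--Orlicz spaces and property (M)}, Houston J. Math. 24 (1998), 105--126.

\bibitem{ccc} F. Cabello S\'anchez, J. M. F. Castillo and W. H. G. Corr\^ea, \emph{Higher order derivatives of analytic families of Banach spaces}, arXiv:1906.06677.

\bibitem{cck} F. Cabello S\'anchez, J. M. F. Castillo and N. J. Kalton, \emph{Complex interpolation and twisted twisted Hilbert spaces}, Pacific J. Math. 276 (2015), 287--307.

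\bibitem{ck} P. G. Casazza and N. J. Kalton, \emph{Unconditional bases and unconditional finite-dimensional decompositions in Banach spaces}, Israel J. Math. 95 (1996), 349--373.

\bibitem{elp} P. Enflo, J. Lindenstrauss and G. Pisier, \emph{On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

\bibitem{jls} W. B. Johnson, J. Lindenstrauss and G. Schechtman, \emph{On the relation between several notions of unconditional structure}, Israel J. Math. 37 (1980), 120--129.

\bibitem{kdiff} N. J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. 333 (1992), 479--529.

\bibitem{kunc} N. J. Kalton, \emph{Twisted Hilbert spaces and unconditional structure}, J. Inst. Math. Jussieu 2 (2003), 401--408.

\bibitem{ko} N. J. Kalton and M. I. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. 11 (1999), 17--48.

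\bibitem{kp} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{lp} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. 29 (1968), 275--326.

\bibitem{pisier} G. Pisier, \emph{Factorization of linear operators and geometry of Banach spaces}, CBMS Regional Conf. Ser. in Math. 60, Amer. Math. Soc., 1986.

\bibitem{roch} R. Rochberg, \emph{Higher order estimates in complex interpolation theory}, Pacific J. Math. 174 (1996), 247--267.

\end{thebibliography}

\end{document}
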